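\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\begin{document}

\title[]{Single radius spherical cap discrepancy\\ via a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilyk, Mastrianni and Steinerberger showed that Beck's lower bound $N^{-1/2-1/(2d)}$ for the $L^2$ spherical cap discrepancy of $N$ points on $\mathbb{S}^d$ is already valid for caps of one fixed height, provided this height is gegenbadly approximable. We give a short proof from first principles. Counting dimensions produces a polynomial of degree $\lesssim N^{1/d}$ that vanishes at all the points, takes values in $[0,1]$ and has mean at least $1/2$. One application of the Cauchy--Schwarz inequality then gives the result. No Cassels--Montgomery inequality is needed. The argument allows real weights of arbitrary sign, and a small variation covers additional radii, such as $\pi/6$ on $\mathbb{S}^2$.
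\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Gegenbauer Polynomials}
Throughout the paper $d\geq 2$, and $C_k=C_k^{\lambda}$ is the Gegenbauer polynomial of degree $k$ with parameter $\lambda=(d+1)/2$. The proof of the main theorem uses nothing about these polynomials beyond their definition: they are orthogonal on $[-1,1]$ for the weight $(1-s^2)^{d/2}$, and they are normalized by
$$ C_k(1)=\binom{k+d}{d}. $$
At a fixed point of $(-1,1)$ the sequence $C_k$ oscillates with amplitude of order $k^{\lambda-1}$. The following notion from \cite{bms} singles out the points at which it always stays comparable to this amplitude.

\begin{definition}
A number $t\in(-1,1)$ is \emph{$\lambda$-gegenbadly approximable} if, for some $c>0$,
\begin{equation}\label{e.ggb}
|C_k^{\lambda}(t)|\geq c\cdot k^{\lambda-1} \qquad \mbox{for every } k\geq 1.
\end{equation}
\end{definition}

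For example, $1/2$ and $1/\sqrt2$ have this property when $d=2$, while no number has it when $d\equiv 1 \pmod 4$; see \cite{bms}.

\subsection{Single Radius Spherical Cap Discrepancy}
Let $\sigma$ be the rotation invariant probability measure on $\mathbb{S}^d$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\sigma)$. The cap with center $x$ and height $t$ is $B(x,t)=\{y\in\mathbb{S}^d: x\cdot y\geq t\}$. To points $Z=\{z_1,\dots,z_N\}\subset\mathbb{S}^d$ and weights $a_1,\dots,a_N\in\mathbb{R}$ we attach the discrepancy function
$$ D_t(x)=\sigma(B(x,t))-\sum_{j=1}^N a_j\mathbf{1}_{B(x,t)}(z_j). $$
In the classical case $a_j=1/N$, this compares the measure of a cap with the fraction of the points lying in it. The basic lower bound involves all heights at once.

\begin{thm}[Beck \cite{beck}]
There is $c_d>0$ such that any $N$ points on $\mathbb{S}^d$ with weights $a_j=1/N$ satisfy
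$$ \int_{-1}^1\|D_t\|^2\,dt\geq c_d\cdot N^{-1-\frac1d}. $$
\end{thm}

Bilyk, Mastrianni and Steinerberger \cite[Theorem 5]{bms} discovered that the integral over $t$ can be replaced by a single well-chosen height. Their theorem is the case $a_j=1/N$ of the following statement, and our purpose is to prove it as simply as possible.

\begin{theorem}\label{t.main}
Let $d\not\equiv 1\pmod 4$ and let $t\in(-1,1)$ be $(d+1)/2$-gegenbadly approximable. There is $c_{d,t}>0$ such that for all $N\geq1$, all $z_1,\dots,z_N\in\mathbb{S}^d$ and all $a_1,\dots,a_N\in\mathbb{R}$,
\begin{equation}\label{e.main}
\int_{\mathbb{S}^d}|D_t(x)|^2\,d\sigma(x)\geq c_{d,t}\cdot N^{-1-\frac1d}.
\end{equation}
\end{theorem}

The entire proof is contained in Section \ref{s.main} and quotes no outside result. The condition on $d$ plays no role in it, except that otherwise there is no such $t$.

The polynomial on which the proof rests happens to be even. Only odd $k$ are therefore relevant in \eqref{e.ggb}, and this leads to further radii.

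\begin{theorem}\label{t.more}
Let $d\not\equiv 1\pmod 4$ and $t=\cos(\pi p/q)$, where $0<p<q$ are coprime integers. If
$$ (d-1)(q-2p) \quad \mbox{is not divisible by } 8, $$
then \eqref{e.main} holds, with some $c_{d,t}>0$, for all points and all real weights.
\end{theorem}

We end the introduction with some remarks on related work.

\subsubsection{Earlier proofs}
The proof in \cite{bms} computes the Gegenbauer coefficients of a cap from the Rodrigues formula and inserts them into a general discrepancy bound of Bilyk \& Dai \cite{bd}. Brandolini, Gariboldi, Gigante \& Monguzzi \cite{bggm} extended the result to positive weights and to compact two-point homogeneous spaces, using the corresponding inequality on manifolds from \cite{bgg}. In both cases the main work is done by a Cassels--Montgomery inequality, that is, a lower bound for $\sum_Y|\sum_j a_jY(z_j)|^2$, where $Y$ runs through an orthonormal basis of harmonics of low degree. Such inequalities are proved with nonnegative or almost nonnegative kernels; the spherical argument in \cite{bds}, for instance, relies on Kogbetliantz's positivity theorem for Ces\`aro kernels.

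Here this whole step is replaced by the few lines of linear algebra in Lemma \ref{l.fool}. The Rodrigues formula and the gamma function asymptotics also disappear. For Beck's theorem itself, an elementary proof was found by Bilyk \& Brauchart \cite{bb}. It starts from Stolarsky's identity, in which the height has already been integrated out.

\subsubsection{Origin of the ideas}
Pairing the discrepancy with a test function is Roth's method \cite{roth}. Functions that vanish at the nodes but have a large integral are the standard tool for lower bounds in numerical integration, going back to Bakhvalov \cite{bak}. They are usually sums of bumps. Hesse's bound for Sobolev spaces on $\mathbb{S}^d$ \cite{hesse} is of this kind; together with Lemma \ref{l.cap} it would also yield Theorem \ref{t.main}, at the price of a packing argument and Sobolev norm estimates.

Squaring a polynomial that vanishes at the nodes is the classical way to bound the size of an exact cubature formula \cite{stroud}, and Temlyakov \cite{tem} used trigonometric polynomials vanishing at the nodes to obtain error bounds. The closest relative of Lemma \ref{l.fool} known to us is the lower bound for squares of reproducing kernels with constant diagonal in Krieg \& Vyb\'iral \cite[Section 2.2]{kv}, which rests on Vyb\'iral's variant of the Schur product theorem \cite{vyb}. Our polynomial can be regarded as an explicit witness for that bound. The formula in Lemma \ref{l.cap} is known, see \cite{bms,bggm}, and we derive it by adapting the usual proof of the Funk--Hecke theorem.

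\subsubsection{Other radii}
It is asked in \cite{bms} which other heights satisfy \eqref{e.main}. On the sphere, the condition obtained in \cite{bggm} says that $(d-1)(q-2p)$ is not divisible by $4$, and it includes all gegenbadly approximable heights. Theorem \ref{t.more} replaces $4$ by $8$. This adds, for example, $t=\sqrt3/2$ on $\mathbb{S}^2$ and $t=1/\sqrt2$ on $\mathbb{S}^3$. Some restriction is unavoidable: for $t=0$, a centrally symmetric set with equal weights has $D_t=0$ almost everywhere.

\section{Proof of Theorem \ref{t.main}}\label{s.main}

\subsection{Preliminary Results}
Let $\Pi_k$ be the space of real polynomials of degree at most $k$, regarded as functions on $\mathbb{S}^d$. Put $\mathcal{H}_0=\Pi_0$ and, for $k\geq1$, let $\mathcal{H}_k$ be the orthogonal complement of $\Pi_{k-1}$ in $\Pi_k$. (These are the spherical harmonics, but we only need the definition.) Implied constants depend only on $d$ and $t$.

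The first lemma is the only place where the points enter.

\begin{lemma}\label{l.fool}
Let $n\geq1$ and $M=\binom{n+d}{d}$. For any $z_1,\dots,z_N\in\mathbb{S}^d$ there is an even function $F\in\Pi_{2n}$ with
$$ F(z_1)=\dots=F(z_N)=0,\qquad 0\leq F\leq1,\qquad \int_{\mathbb{S}^d}F\,d\sigma\geq1-\frac NM. $$
\end{lemma}

\begin{proof}
The homogeneous polynomials of degree $n$ in $d+1$ variables form an $M$-dimensional subspace $V_n$ of $L^2(\sigma)$. Those that vanish at every $z_j$ form a subspace of dimension $r\geq M-N$. Take an orthonormal basis $\phi_1,\dots,\phi_r$ of this subspace and extend it to an orthonormal basis $\phi_1,\dots,\phi_M$ of $V_n$. The sum $\phi_1^2+\dots+\phi_M^2$ is the same for all orthonormal bases of $V_n$. Since rotations map such bases to one another, the sum is constant on $\mathbb{S}^d$, and integration gives
\begin{equation}\label{e.diag}
\phi_1^2+\dots+\phi_M^2=M.
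\end{equation}
Hence $F=(\phi_1^2+\dots+\phi_r^2)/M$, whose integral is $r/M$, has all the stated properties.
\end{proof}

The second lemma explains why the polynomials $C_k$ appear in the hypothesis. Let $w(s)=\gamma_d(1-s^2)^{d/2-1}$ be the probability density of $s=x\cdot y$ when $x\in\mathbb{S}^d$ is fixed and $y$ has distribution $\sigma$.

\begin{lemma}\label{l.cap}
For $Y\in\mathcal{H}_k$ and $x\in\mathbb{S}^d$ we have $\int_{B(x,t)}Y\,d\sigma=m_kY(x)$, where $m_0=\sigma(B(x,t))$ and
$$ m_k=\frac{\gamma_d}{d}\,(1-t^2)^{d/2}\,\frac{C_{k-1}(t)}{C_{k-1}(1)}\qquad\mbox{for } k\geq1. $$
\end{lemma}

\begin{proof}
The case $k=0$ is trivial, so let $k\geq1$. The polynomials in $s$ of degree at most $k$ that are orthogonal, for the weight $w$, to all polynomials $g$ of degree less than $k$ form a one-dimensional space. We exhibit two of its elements.

The first is the average $A(s)$ of $Y(sx+\sqrt{1-s^2}\,u)$ over the unit vectors $u\perp x$. Terms of odd degree in $u$ average to zero, so $A$ is a polynomial of degree at most $k$. Moreover, $\int_{-1}^1Agw\,ds=\int Y(y)g(x\cdot y)\,d\sigma(y)=0$ because $Y\perp\Pi_{k-1}$.

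The second is $Q(s)=d\cdot sC_{k-1}(s)-(1-s^2)C_{k-1}'(s)$, which satisfies
$$ Q(s)w(s)=-\gamma_d\left[(1-s^2)^{d/2}C_{k-1}(s)\right]'. $$
Integration by parts gives $\int_{-1}^1Qgw\,ds=\gamma_d\int_{-1}^1C_{k-1}\,g'\,(1-s^2)^{d/2}\,ds=0$.

Since $A(1)=Y(x)$ and $Q(1)=d\cdot C_{k-1}(1)\neq0$, it follows that $A=Y(x)Q/Q(1)$. Therefore
\[ \int_{B(x,t)}Y\,d\sigma=\int_t^1Aw\,ds=\frac{Y(x)}{Q(1)}\int_t^1Qw\,ds=m_kY(x). \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}
\begin{proof}
The conditions $z_j\in B(x,t)$ and $x\in B(z_j,t)$ are equivalent, and $\int Y\,d\sigma=0$ for $Y\in\mathcal{H}_k$ with $k\geq1$. Lemma \ref{l.cap} thus gives, for all $k\geq0$ and $Y\in\mathcal{H}_k$,
$$ \langle D_t,Y\rangle=m_k\bigg(\int_{\mathbb{S}^d}Y\,d\sigma-\sum_{j=1}^Na_jY(z_j)\bigg). $$
Let $F=\sum_kF_k$, with $F_k\in\mathcal{H}_k$, be any nonzero polynomial vanishing on $Z$, and suppose that $\mu=\min\{|m_k|:F_k\neq0\}$ is positive. Applying the last identity to each nonzero $F_k/m_k$ and summing, we find
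\begin{equation}\label{e.dual}
\int_{\mathbb{S}^d}F\,d\sigma=\bigg\langle D_t,\sum_{F_k\neq0}\frac{F_k}{m_k}\bigg\rangle\leq\frac{\|D_t\|\cdot\|F\|}{\mu},
\end{equation}
by the Cauchy--Schwarz inequality and the orthogonality of the $F_k$.

Now take $F$ from Lemma \ref{l.fool} with $n=\lceil d(2N)^{1/d}\rceil$. Then $M\geq(n/d)^d\geq2N$, so $\int F\,d\sigma\geq1/2$, while $\|F\|\leq1$. The numbers $m_0$ and $m_1$ are positive constants, and for $k\geq2$ the hypothesis \eqref{e.ggb} gives
$$ |m_k|\gtrsim\frac{|C_{k-1}(t)|}{C_{k-1}(1)}\gtrsim\frac{k^{(d-1)/2}}{k^d}=k^{-\frac{d+1}{2}}. $$
As $F\in\Pi_{2n}$, we conclude from \eqref{e.dual} that
\[ \|D_t\|\geq\frac12\min_{0\leq k\leq2n}|m_k|\gtrsim n^{-\frac{d+1}2}\gtrsim N^{-\frac12-\frac1{2d}}. \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{t.more}}
We use \eqref{e.dual} again. The first part shows that $m_k$ has the right size for all large even $k$. The second part modifies $F$ so that, apart from its mean, it has components only in these degrees.

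\subsection{Part 1: large even degrees.}
Darboux's formula (see \cite[Theorem 8.21.8 and (4.7.1)]{szego}) states that for fixed $\theta\in(0,\pi)$ and $\ell\to\infty$,
$$ C_\ell^\lambda(\cos\theta)=\frac{2^{1-\lambda}\,\ell^{\lambda-1}}{\Gamma(\lambda)(\sin\theta)^\lambda}\cos\left((\ell+\lambda)\theta-\frac{\lambda\pi}2\right)+\mathcal{O}(\ell^{\lambda-2}). $$
For $\lambda=(d+1)/2$, $\theta=\pi p/q$ and $\ell=2j-1$, the cosine factor equals
$$ \sin\left(\frac{\pi b_j}{4q}\right),\qquad\mbox{where}\quad b_j=8jp-(d-1)(q-2p). $$
The integer $b_j$ is never a multiple of $4q$. Indeed, if $q$ is even, then $8$ divides $4q$ but, by assumption, not $b_j$. If $q$ is odd, then $q-2p$ is odd and $4\nmid d-1$, so $4\nmid b_j$. The sine is therefore at least $\sin(\pi/(4q))$ in absolute value. By Lemma \ref{l.cap}, there is an even integer $K\geq2$, depending only on $d$ and $t$, such that
\begin{equation}\label{e.even}
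|m_k|\gtrsim k^{-\frac{d+1}2}\qquad\mbox{for all even } k>K.
\end{equation}

\subsection{Part 2: removing the other degrees.}
Let $L=\dim V_K$, and take $F$ from Lemma \ref{l.fool} with $n=\lceil d(2LN)^{1/d}\rceil$, so that $\int(1-F)\,d\sigma\leq1/(2L)$. Identity \eqref{e.diag} for $V_K$ and the Cauchy--Schwarz inequality show that $g^2\leq L\|g\|^2$ pointwise for every $g\in V_K$. Hence
$$ \int_{\mathbb{S}^d}g^2F\,d\sigma=\|g\|^2-\int_{\mathbb{S}^d}g^2(1-F)\,d\sigma\geq\frac12\|g\|^2. $$
In particular, $(g,v)\mapsto\int gvF\,d\sigma$ is an inner product on $V_K$, and there exists $g\in V_K$ with
$$ \int_{\mathbb{S}^d}gvF\,d\sigma=\int_{\mathbb{S}^d}v\,d\sigma\qquad\mbox{for all } v\in V_K. $$
The choice $v=g$ gives $\|g\|^2/2\leq\int g\,d\sigma\leq\|g\|$, so $\|g\|\leq2$. Thus $G=gF\in\Pi_{2n+K}$ is even, vanishes on $Z$, has norm at most $2$, and satisfies $G-1\perp V_K$.

Write $G=\sum_kG_k$ with $G_k\in\mathcal{H}_k$. Multiplying monomials by powers of $|x|^2$ shows that $V_K$ contains all even elements of $\Pi_K$. The even function $G-1$ is also orthogonal to the odd elements, and hence to all of $\Pi_K$. This means that $G_0=1$ and $G_1=\dots=G_K=0$.

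Next, if $Y\in\mathcal{H}_k$ with $k$ odd, then $Y(x)+Y(-x)$ lies in $\mathcal{H}_k\cap\Pi_{k-1}=\{0\}$. So $Y$ is an odd function, and it follows that $G_k=0$ for all odd $k$.

The only degrees present in $G$ are therefore $k=0$ and even $k$ with $K<k\leq2n+K$. Applying \eqref{e.dual} to $G$ and using \eqref{e.even} and $m_0>0$, we obtain
\[ \|D_t\|\geq\frac12\min_{G_k\neq0}|m_k|\gtrsim(2n+K)^{-\frac{d+1}2}\gtrsim N^{-\frac12-\frac1{2d}}, \]
which proves Theorem \ref{t.more}. \qed

\medskip
If either of the two arithmetic assumptions in Theorem \ref{t.more} fails, then $4q$ divides $b_j$ along an arithmetic progression of $j$, and \eqref{e.even} is false. In particular, the method does not decide whether \eqref{e.main} holds for some height on $\mathbb{S}^5$.

\end{document}
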